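\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\eps}{\varepsilon}

\title{Greatest Common Divisors at Algebraic Points and the Unlikely
Intersection Conjecture of Huang and Levin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Levin bounded generalized greatest common divisors at points that are integral with respect to numerically parallel divisors. We extend their inequalities to all algebraic points, of any degree, with a term measuring the failure of integrality. For a subscheme of codimension $c$ this term has coefficient $O(\eps^{-1/(c-1)})$, and the exceptional set is independent of the number field and the set of places. The exponent is optimal for every subvariety of the torus, and for a moving point in projective space we find the best possible constant. We also prove the unlikely intersection conjecture of Huang and Levin, unconditionally and in a stronger form.
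\end{abstract}

\section{Introduction}

This paper treats two related questions arising from the work of Huang and Levin \cite{HL}: how far their inequalities for greatest common divisors extend beyond integral points, and whether the geometric conjecture that they drew from the exceptional sets of these inequalities is true.

\subsection{The Unlikely Intersection Conjecture}

The geometric question needs the least notation, so we take it first.

\begin{conjecture}[{Huang, Levin \cite[Conj.~4.1]{HL}}]\label{conj}
Let $D$ be a normal crossings divisor on a nonsingular complex projective variety $X$, with $\bar\kappa(X\setminus D)\ge0$. Let $Y\subset X$ be a subvariety transversal to $D$, with $1\le\dim Y\le\dim X-2$. Then some proper Zariski closed subset of $X$ contains every subvariety $W$ of $X\setminus D$ which is not of log general type and whose closure contains $Y$ as an ample Cartier divisor.
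\end{conjecture}

Huang and Levin proved this for abelian varieties and toric varieties. In general, they deduced it from conjectures of Griffiths and Lang on entire curves. They suggested that ``ample'' might be weakened to ``big'', and asked for a version in which $\overline W$ need not contain $Y$ \cite[Remark 4.2]{HL}. We prove the conjecture with both extensions. A \emph{stratum} of $D$ is an irreducible component of $\{x:\mult_xD\ge j\}$ for some $j\ge1$.

\begin{theorem}\label{thm:geom}
Let $D$ be a normal crossings divisor on a nonsingular complex projective variety $X$, with $K_X+D$ pseudo-effective. Let $Y\subset X$ be a closed subset of codimension at least $2$ containing no stratum of $D$. Fix an ample divisor $A$ and a number $b$. Then some proper Zariski closed subset of $X$ contains every closed subvariety $W$ of $X\setminus D$ of dimension at least $2$ such that
\begin{enumerate}
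\item $W$ is not of log general type;
\item $\overline W$ carries a big effective Cartier divisor $F$, supported in $Y$, which is nef or integral and satisfies $\deg_AF\le b$.
\end{enumerate}
\end{theorem}

A subvariety transversal to $D$ contains no stratum, so Conjecture \ref{conj} is the case $F=Y$. Neither the condition on strata nor the bound $b$ can be omitted, by \cite[Example 4.16 and Remark 4.2]{HL}.

\subsection{GCD Inequalities}

Bugeaud, Corvaja, and Zannier \cite{BCZ} showed that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers $a,b$. This was extended to $S$-unit points of $\Gm^2$ by Corvaja and Zannier \cite{CZ}, and of $\Gm^n$ by Levin \cite{Lev19}. Following Silverman \cite{Sil05}, one views these results as bounds for the height $h_Y$, or the counting function $N_{Y,S}$, of a closed subscheme $Y$. Wang and Yasufuku \cite{WY} passed from the torus to complements of numerically parallel divisors. Our {\bf general setup} is as follows.

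\begin{center}
\begin{tabular}{p{2.4cm}p{11.5cm}}
$X$ & a geometrically irreducible projective variety of dimension $n$ over a number field $k_0$.\\
$D_1,\dots,D_q$ & effective Cartier divisors on $X$, with positive integers $m_i$ such that the $m_iD_i$ are numerically equivalent. We put $D=\sum D_i$.\\
$Y$ & a closed subscheme of $X$ of codimension at least $c$, where $2\le c\le n$.\\
$A$ & a big divisor on $X$.\\
$k$, $S$ & a finite extension of $k_0$, and a finite set of places of $k$ including the archimedean ones.
\end{tabular}
\end{center}

\begin{theorem}[{Huang, Levin \cite[Th.~1.6 and 1.9]{HL}}]\label{thm:HL}
Suppose that $q=n+1$ and that the $D_i$ are linearly independent. Let $R\subset X(k)$ be a set of $(D,S)$-integral points and let $\eps>0$. Then $N_{Y,S}(P)<\eps h_A(P)$ for all $P\in R$ outside a proper Zariski closed subset. If no point of $Y$ lies on $n$ of the $D_i$, the same holds for $h_Y$.
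\end{theorem}

On the torus there are also results for nearly integral points, beginning with Luca \cite{Luca}. Xiao \cite{Xiao} bounded the logarithmic gcd of two coprime polynomials by $O(\delta^{1/2}h(P))$ at $k$-rational points with $N_{D,S}(P)\le\delta h(P)$, outside an exceptional set; see \cite{Nou} for a quantitative version. Grieve and Wang \cite{GW} allowed $Y$ to move, with height $o(h(P))$.

To state our main theorem we need two definitions. Let $X_1$ be the blowup of $X$ along the scheme $\bigcap m_iD_i$. Subtracting the exceptional divisor from the pullbacks of the $m_iD_i$ leaves numerically equivalent effective divisors $M_1,\dots,M_q$ with no common point. We call $D_1,\dots,D_q$ \emph{nondegenerate} if the $M_i$ are big. This holds if the $D_i$ are big and have no common point. It also holds if the $m_iD_i$ are linearly equivalent and define a generically finite rational map.

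Next, let $P\in X(K)\setminus D$, where $K$ is any finite extension of $k$. With the local heights $\lambda$ and local degrees $n_w$ of Section \ref{sec:back}, put
\[
\Delta_S(P)=N_{D,S}(P)+\sum_{i=1}^q\sum_{v\in S}\ \min_{a\in\mathbb R}\ \sum_{w\mid v}n_w\bigl|\lambda_{D_i,w}(P)-a\bigr|.
\]
The second term measures how differently the conjugates of $P$ approach the $D_i$. It vanishes for $P\in X(k)$. On the torus, $\Delta_S(\gamma Q)\ll h(Q)+O(1)$ whenever some power of $\gamma$ is an $S$-unit point; see \eqref{eq:torus}.

\begin{theorem}\label{thm:main}
In the general setup, suppose that $D_1,\dots,D_q$ are nondegenerate. There is a constant $C$, and for each $0<\eps\le1$ there is a proper Zariski closed subset $Z\subset X$, such that the following hold for all $k$ and $S$.
\begin{enumerate}
\item[(i)] For all $P\in X(\Qbar)\setminus Z$,
\[
N_{Y,S}(P)\le\eps h_A(P)+C\eps^{-1/(c-1)}\Delta_S(P)+O(1).
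\]
\item[(ii)] If no point of $Y$ lies on more than $n-c+1$ of the $D_i$, the same inequality holds with $h_Y$ in place of $N_{Y,S}$.
\end{enumerate}
The term $O(1)$ may depend on $\eps$, $k$, and $S$, but not on $P$ or its degree.
\end{theorem}

This contains Theorem \ref{thm:HL}. Indeed, that theorem has content only when $R$ is Zariski dense, and then the $D_i$ are nondegenerate by \cite[Lemma 3.1]{HL}. Now take $c=2$ and note that $\Delta_S$ is bounded on $R$. For points with $\Delta_S\le\delta h_A$, the bound becomes $O(\delta^{1-1/c}h_A)$, which improves on Xiao's exponent when $c\ge3$.

Since $X$ and $q$ are arbitrary, the theorem can be applied to products and to subvarieties. The first gives a version in which $Y$ moves, and the second a uniform version of \cite[Th.~1.10]{HL}.

\begin{corollary}\label{cor:fam}
Suppose that the $D_i$ are nondegenerate. Let $T$ be a geometrically irreducible projective variety over $k_0$ with an ample height $h$, and let $\mathcal Y\subset X\times T$ be a closed subscheme of codimension at least $c$. There is a constant $C$ such that, for $0<\eps\le1$,
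\[
N_{\mathcal Y,S}(P,y)\le\eps h_A(P)+C\eps^{-1/(c-1)}\bigl(\Delta_S(P)+h(y)\bigr)+O(1)
\]
for all algebraic points $(P,y)$ outside a proper closed subset independent of $k$ and $S$.
\end{corollary}

\begin{corollary}\label{cor:exc}
Suppose that $A$ and the $D_i$ are ample and that $\bigcap D_i=\emptyset$. For each $\eps>0$ there are a constant $C_\eps$ and a proper closed subset $Z$, both independent of $k$ and $S$, such that $Y$ meets every irreducible component of $Z$ in codimension at most $1$, and
\[
N_{Y,S}(P)\le\eps h_A(P)+C_\eps\Delta_S(P)+O(1)
\]
for all $P\in X(\Qbar)\setminus(Z\cup Y\cup D)$.
\end{corollary}

For $k$-rational points of the torus, Vojta's conjecture predicts that the factor $\eps^{-1/(c-1)}$ is unnecessary \cite{Sil05}. We do not prove this. Levin \cite{Lev26} reports that two proofs of Vojta's conjecture for points of bounded degree were announced in December 2026; nothing here depends on them. Vojta's inequality involves the discriminant of the point and a bound on its degree. Theorem \ref{thm:main} involves neither, and in this generality the factor is necessary.

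\begin{theorem}\label{thm:exp}
Let $X=\bP^n$, let the $D_i$ be the coordinate hyperplanes, and let $S$ consist of the places above $2$ and $\infty$. Suppose that $Y\cap\Gm^n$ has a component of codimension $c$. Let $0<\eps\le2^{-c-1}$ and $\Lambda\ge0$. If $N_{Y,S}\le\eps h+\Lambda\Delta_S+O(1)$ on $\bP^n(\Qbar)$ outside a proper closed subset, then
\[
\Lambda\ge\frac{\eps^{-1/(c-1)}}{16(n+1)^2}.
\]
\end{theorem}

When $Y$ is a moving point of $\bP^n$, we can determine the constant as well. For distinct $P,Q\in\bP^n(\Qbar)$, put
\[
h_Q(P)=-\sum_wn_w\log\frac{\max_{i,j}|P_iQ_j-P_jQ_i|_w}{\max_i|P_i|_w\,\max_i|Q_i|_w}.
\]

\begin{theorem}\label{thm:const}
Let $n\ge2$ and $\eps>0$, let $0<t<1$ be rational, and put
\[
\kappa=\frac{t^{n-1}}{1+t+\dots+t^{n-1}}.
\]
\begin{enumerate}
\item[(a)] There is a proper closed subset $Z\subset\bP^n$ such that, for all $k$ and $S$,
\[
h_Q(P)\le(\kappa+\eps)h(P)+t^{-1}h(Q)+O(1)
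\]
for all $P\in\Gm^n(\mathcal O_{k,S})$ and all $Q\in\bP^n(\Qbar)$ outside the translate $PZ$.
\item[(b)] Let $p_0,\dots,p_n$ be distinct primes, and let $P(N)=[p_0^{N_0}:\dots:p_n^{N_n}]$ with $N_i=\lceil N/\log p_i\rceil$. For all large $N$, the points $Q\in\bP^n(\Qbar)$ satisfying
\[
h_Q(P(N))>(\kappa-\eps)h(P(N))+t^{-1}h(Q)
\]
are Zariski dense.
\end{enumerate}
\end{theorem}

For $n=2$ and $h(Q)\le h(P)/4$, optimizing in $t$ gives the bound
\[
h_Q(P)\le2\sqrt{h(P)h(Q)}-h(Q)+\eps h(P)+O(1),
\]
a sharp form of the Corvaja--Zannier inequality with a moving target.

The proof of Theorem \ref{thm:main} follows the plan of \cite{CZ,Lev19}: sections vanishing on $Y$ form a subspace of small codimension, which therefore has bases almost as small as monomials. Imposing vanishing to high order and estimating volumes on a blowup is the approach of \cite{WY}, based on \cite{RV}. Unlike \cite{HL}, we do not reduce to the torus. A Koszul complex supplies monomial bases under numerical equivalence alone, and Lemma \ref{lem:van} takes the place of a general position hypothesis. The Diophantine input is the absolute parametric Subspace Theorem of Evertse and Ferretti \cite{EF}, whose uniformity goes back to Vojta \cite{Voj} and Faltings and W\"ustholz \cite{FW}.

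\subsection{Outline of the Paper}

Section \ref{sec:back} fixes notation and states the two arithmetic theorems we use. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:pf}. Section \ref{sec:geom}, which can be read on its own, proves Theorem \ref{thm:geom}. Section \ref{sec:opt} proves Theorems \ref{thm:exp} and \ref{thm:const}.

\section{Background and Notation}\label{sec:back}

For a place $w$ of a number field $K$, let $|\cdot|_w$ extend the usual absolute value on $\mathbb Q$, and put $n_w=[K_w:\mathbb Q_w]/[K:\mathbb Q]$. When $K\supset k$, the letter $v$ denotes the place of $k$ below $w$. We write $O_w(1)$ for a quantity bounded in terms of the place of $\mathbb Q$ below $w$, with bound zero for almost all places.

We use Silverman's local heights $\lambda_{Y,w}\ge0$ for closed subschemes \cite{Sil87}. Up to $O_w(1)$, they are functorial, monotone, and additive, they take intersections to minima, and $\lambda_{Y,w}\ll\lambda_{Y',w}$ if $\Supp Y\subset\Supp Y'$. For $P\in X(K)\setminus Y$,
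\[
h_Y(P)=\sum_wn_w\lambda_{Y,w}(P),\qquad N_{Y,S}(P)=\sum_{w:\,v\notin S}n_w\lambda_{Y,w}(P).
\]
These functions and $\Delta_S$ are independent of $K$. Replacing $k$ by a finite extension, and $S$ by the places above it, preserves $N_{Y,S}$ and does not increase $\Delta_S$.

Suppose that the $D_i$ are the coordinate hyperplanes of $\bP^n$, with their standard local heights. Then $|\lambda_{D_i,w}(\gamma Q)-\lambda_{D_i,w}(\gamma)|\le\lambda_{D,w}(Q)$ for $\gamma,Q\in\Gm^n(\Qbar)$. If a power of $\gamma$ lies in $\Gm^n(\mathcal O_{k,S})$, then $\lambda_{D_i,w}(\gamma)$ depends only on $v$ and vanishes for $v\notin S$. Hence
\begin{equation}\label{eq:torus}
\Delta_S(\gamma Q)\le(n+1)^2h(Q).
\end{equation}

Let $\mathcal L$ be a finite set of linear forms over $k_0$ in $r\ge2$ variables. A \emph{weighted system} over $k$ assigns to each place $v$ independent forms $L_{1v},\dots,L_{rv}\in\mathcal L$ and real numbers $c_{1v},\dots,c_{rv}$ with sum zero, which all vanish for almost all $v$. For $\tau\ge0$, a nonzero $\mathbf x\in\Qbar^r$, and a subspace $U\subset\Qbar^r$, put
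\[
h_\tau(\mathbf x)=\sum_wn_w\max_j\bigl(\log|L_{jv}(\mathbf x)|_w-c_{jv}\tau\bigr),
\qquad
\wt(U)=\sum_vn_v\min_J\sum_{j\in J}c_{jv}.
\]
Here $J$ runs over the index sets for which the $L_{jv}|_U$, $j\in J$, form a basis of $U^*$. Among the proper subspaces maximizing $\wt(U)/(r-\dim U)$, there is a unique one $U_0$ of least dimension.

\begin{theorem}[{Evertse, Ferretti \cite[Th.~2.3 and Prop.~17.5]{EF}}]\label{thm:EF}
Fix a weighted system and $\eta>0$. For all sufficiently large $\tau$, every $\mathbf x\in\Qbar^r\setminus U_0$ satisfies $h_\tau(\mathbf x)>-\eta\tau$. The height of $U_0$ is bounded in terms of $\mathcal L$.
\end{theorem}

By uniqueness, $U_0$ is defined over $k_0$. By Northcott's theorem it therefore belongs to a finite set depending only on $\mathcal L$, and not on $k$ or the weights.

The next result is needed only for Theorem \ref{thm:const}(b).

\begin{theorem}[{Zhang \cite[Th.~5.2]{Zh}}]\label{thm:Zh}
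Let $\overline L$ be a relatively semiample hermitian line bundle, with smooth semipositive metric, on a projective arithmetic variety over $\mathbb Z$ of relative dimension $n$. Suppose that $L$ is ample on the generic fiber. Then the essential minimum $e_{\rm ess}$ and the infimum $e_{\rm abs}$ of $h_{\overline L}$ satisfy
\[
e_{\rm ess}+ne_{\rm abs}\le(\overline L^{n+1})/(L^n).
\]
\end{theorem}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:fam} and \ref{cor:exc}}\label{sec:pf}

We treat cases (i) and (ii) together, and begin with a change of model. The $M_i$ are nef, since no curve lies in all of them. They are big and $M_1\cdots M_q=0$, so $q\ge n+1$.

Let $Y_1\subset X_1$ be the closure of $Y\setminus D$ in case (i), and the pullback of $Y$ in case (ii). In case (ii), $Y$ misses $\bigcap D_i$. Thus $\dim Y_1\le n-c$ in both cases. Take a resolution of $X_1$ over $k_0$ on which $Y_1$ pulls back to a divisor $E$. In case (ii), $h_Y=h_E+O(1)$. In case (i), the pullback of $Y$ is supported in $E+D$, so $N_{Y,S}\ll N_{E,S}+\Delta_S+O(1)$. Since
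\[
\lambda_{M_i,w}=m_i\lambda_{D_i,w}-\min_jm_j\lambda_{D_j,w}+O_w(1),
\]
the function $\Delta_S$ formed with the $M_i$ is bounded, up to $O(1)$, by a multiple of the one formed with the $D_i$. Finally, an ample height on the resolution is $\ll h_A+O(1)$ outside a proper closed subset. None of the constants in $\ll$ depends on $k$ or $S$.

From now on, $X$ denotes this resolution and $\Delta_S$ is formed with the $M_i$. Put
\[
g=N_{E,S},\ \chi=0\ \text{ in case (i)},\qquad g=h_E,\ \chi=1\ \text{ in case (ii)}.
\]
Choose $H$ such that $H$, $H\pm E$, and $H-M_1$ are very ample. It suffices to prove that, for every $t$ with $1/t$ a large integer,
\begin{equation}\label{eq:goal}
g(P)\le C_0t^{c-1}h_H(P)+2t^{-1}\Delta_S(P)+O(1)
\end{equation}
outside a proper closed subset independent of $k$ and $S$, with $C_0$ independent of $t$, $k$, and $S$. The theorem follows on taking $t$ to be a small constant times $\eps^{1/(c-1)}$.

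For $e\in\mathbb R^q$, write $e\cdot M=\sum e_iM_i$. Let $\Pi=\{e\in\mathbb R_{\ge0}^q:\sum e_i=1\}$. For an integer $d\ge1$, put
\[
B=K_X+H+nM_1,\qquad L=dM_1+B,\qquad V=H^0(X,L),\qquad r=\dim V.
\]
Since $M_1$ is nef and big, $r\ge d^n/n!+O(d^{n-1})$.

\begin{lemma}\label{lem:mon}
The space $V$ has a basis $\sigma_1,\dots,\sigma_r$ with $\dv\sigma_j\ge d\,e^{(j)}\cdot M$ for some $e^{(j)}\in\Pi$.
\end{lemma}

\begin{proof}
Let $L'\equiv jM_1+B$ with $j\ge1$. The $M_i$ have no common point, so the Koszul complex of $\bigoplus\mathcal O(-M_i)\to\mathcal O$ is exact. Tensor it with $L'$. For $1\le p\le n$, its term of index $p+1$ is a sum of line bundles numerically equivalent to $K_X+H+(n+j-p-1)M_1$, and so has no $H^p$ by Kodaira vanishing. Hence $\bigoplus_iH^0(L'-M_i)\to H^0(L')$ is surjective. Applying this $d$ times shows that $V$ is spanned by sections of the stated kind.
\end{proof}

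Let $\mathcal E\subset\Pi$ be a nonempty finite set of rational points, with common denominator $u$. Take a nonsingular projective birational model $X'\to X$ on which the scheme $\bigcap_{e\in\mathcal E}ue\cdot M$ becomes a divisor $uG$. We omit pullbacks from the notation. The $\mathbb Q$-divisors $N_e=e\cdot M-G$, $e\in\mathcal E$, are effective and have no common point. They are all numerically equivalent to $N=M_1-G$, which is therefore nef. If $\mathcal E$ is the set of vertices of $\Pi$, then $G=0$.

\begin{lemma}\label{lem:van}
Suppose that $G=0$ or that we are in case (ii). Then $(N^aH^{n-1-a}E)=0$ for $n-c<a\le n-1$.
\end{lemma}

\begin{proof}
We work on $X'$, over $\Qbar$. Suppose that $(N^aH^{n-1-a}T_0)>0$ for some component $T_0$ of $E$. If $T_0\not\subset\Supp G$, then $M_1-N$ is effective on $T_0$, so this number is at most $(M_1^aH^{n-1-a}T_0)$. The latter is zero, because $M_1$ comes from $X_1$, where the image of $T_0$ has dimension less than $a$. Hence $T_0\subset\Supp G$. In particular, we are in case (ii) and $T_0$ lies in some $M_i$.

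We construct subvarieties $T_0\supset T_1\supset\dots\supset T_a$ with $(N^{a-j}H^{n-1-a}T_j)>0$. Given $T_j$, choose $e(j)\in\mathcal E$ with $T_j\not\subset N_{e(j)}$. If $j<a$, take for $T_{j+1}$ a component of $T_j\cap N_{e(j)}$ on which the intersection number remains positive.

Let $\nu_l=(\mult_{T_l}M_i)_i\in\mathbb R^q$. No $T_l$ lies in $N_{e(a)}$, so for $j<a$,
\[
(e(j)-e(a))\cdot\nu_l=\mult_{T_l}N_{e(j)}.
\]
This vanishes for $l\le j$ and is positive for $l=j+1$. Since $\nu_0\ne0$, the vectors $\nu_0,\dots,\nu_a$ are linearly independent. But they are supported on the indices $i$ with $T_a\subset M_i$, and there are at most $n-c+1\le a$ such indices. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
Keep the hypothesis of Lemma \ref{lem:van}, and let $C_1=n2^n(H^n)$. For rational $0<t\le1$ and all sufficiently large and divisible $d$,
\[
h^0(X',L-dG)-h^0(X',L-dG-tdE)\le C_1t^cr.
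\]
\end{lemma}

\begin{proof}
The left side is at most $\sum_{0\le j<td}h^0(E,dN+B-jE)$. The divisor $tdH+jE$ is base point free, so it has a section which is not a zero divisor on $E$. By asymptotic Riemann--Roch for nef divisors \cite[\S1.4]{Laz}, each term is therefore at most
\[
h^0(E,d(N+tH)+B)=\frac{((N+tH)^{n-1}E)}{(n-1)!}\,d^{n-1}+O(d^{n-2}).
\]
Since $H-E$ and $H-N$ are $\mathbb Q$-effective and $N,H$ are nef, we have $(N^aH^{n-1-a}E)\le(H^n)$ for all $a$. Lemma \ref{lem:van} then gives $((N+tH)^{n-1}E)\le2^{n-1}(H^n)t^{c-1}$. Compare with $r\ge d^n/n!+O(d^{n-1})$.
\end{proof}

Now fix $t$ with $1/t\in\mathbb Z$ and $C_1t^c\le1/2$, and put $\eta=t^c$. Let $\Omega$ be the finite set of vectors in $\{0,\eta,2\eta,\dots,1\}^q$ having an entry equal to $1$. Let $V'=H^0(X,L-tdE)\subset V$ and $r'=\dim V'$. By Lemma \ref{lem:few}, $r'\ge r/2\ge2$ for large divisible $d$. Write $\lambda_{M,w}$ for the vector $(\lambda_{M_i,w})_i$.

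\begin{lemma}\label{lem:bases}
For all sufficiently large and divisible $d$ there is $\beta\in\Pi$ with the following property. For each $\omega\in\Omega$ there are a basis $f_{\omega1},\dots,f_{\omega r'}$ of $V'$ and numbers $x_{\omega j}\in[0,1]$, with mean $\bar x_\omega\ge\beta\cdot\omega-(C_1+1)\eta$, such that
\[
\lambda_{\dv f_{\omega j},w}\ \ge\ d\min_{e\in\Pi,\ e\cdot\omega\ge x_{\omega j}}e\cdot\lambda_{M,w}+\chi td\,\lambda_{E,w}+O_w(1).
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the mean of the $e^{(j)}$ in Lemma \ref{lem:mon}. For $\omega\in\Omega$ and $x\in\{0,\eta,\dots,1\}$, let $G_x$ be the divisor $G$ attached to the vertices of the polytope $\{e\in\Pi:e\cdot\omega\ge x\}$. There are finitely many pairs $(\omega,x)$, so one model $X'$ and one choice of $d$ in Lemma \ref{lem:few} serve for all. Fix $\omega$ and put
\[
V_x=\{f\in V:\dv f\ge dG_x\},\qquad V'_x=\{f\in V':\dv f\ge dG_x+\chi tdE\}.
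\]
The $V_x'$ decrease with $x$, and $V'_0=V'$. We have $\sigma_j\in V_x$ whenever $e^{(j)}\cdot\omega\ge x$. Also $\dim V_x/V'_x\le C_1\eta r$ by Lemma \ref{lem:few}, applied with $G=0$ in case (i) and with $G=G_x$ in case (ii).

Choose a basis of $V'$ adapted to the $V'_x$, and let $x_{\omega j}$ be the largest $x$ with $f_{\omega j}\in V'_x$. The inequality for local heights follows from the definition of $G_x$. Moreover,
\[
\sum_{j=1}^{r'}x_{\omega j}=\eta\sum_{l=1}^{1/\eta}\dim V'_{l\eta}
\ge\sum_{j=1}^r(e^{(j)}\cdot\omega-\eta)-C_1\eta r
=r\bigl(\beta\cdot\omega-(C_1+1)\eta\bigr).
\]
The left side is nonnegative and $r'\le r$, which gives the bound for $\bar x_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $d$ as in Lemma \ref{lem:bases}, so large that $\eta dH-B$ is ample. Regard the $f_{\omega j}$ as a finite set $\mathcal L$ of linear forms on the dual of $V'$. For each of the finitely many subspaces $U_0$ that can arise from $\mathcal L$, choose a nonzero section in $V'$ annihilating it. Let $Z$ be the union of the zero sets of these sections, $E$, and the $M_i$. This set is independent of $k$ and $S$.

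Let $P\in X(K)\setminus Z$, and write $h=h_H(P)$ and $\Delta=\Delta_S(P)$. Since $g(P)\le h+O(1)$, in proving \eqref{eq:goal} we may assume that $\Delta\le h$, and that $h$ is large in terms of all the data. The constants in $\ll$ and $O(\eta h)$ below do not depend on $t$, $d$, $k$, or $S$.

Let $|\cdot|$ be the $\ell^1$-norm on $\mathbb R^q$. By the definition of $\Delta$, there are $a_v\in\mathbb R^q_{\ge0}$, zero for $v\notin S$, such that $\sum_wn_w|\lambda_{M,w}(P)-a_v|=\Delta$. In particular, $\sum_vn_v|a_v|\ll h$. Round $\max_ia_{iv}/h$ down to a multiple $y_v$ of $\eta/|S|$, and round $a_v/\max_ia_{iv}$ down to a vector $\omega_v\in\Omega$. If $a_v=0$, take $\omega_v=(1,\dots,1)$. With $\delta_w=|\lambda_{M,w}(P)-hy_v\omega_v|$, we obtain
\begin{equation}\label{eq:round}
\sum_vn_vy_v\ll1,\qquad\sum_wn_w\delta_w\le\Delta+O(\eta h).
\end{equation}
For given $k$ and $S$, only finitely many families $(y_v,\omega_v)_v$ occur. Each defines a weighted system
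\[
L_{jv}=f_{\omega_vj},\qquad c_{jv}=y_v(\bar x_{\omega_v}-x_{\omega_vj}).
\]

Fix an adelic metric on $L$. Put $\chi_v=\chi$ for $v\in S$ and $\chi_v=1$ otherwise. For every $w$ and $j$,
\[
-\log\|L_{jv}(P)\|_w\ge dhy_vx_{\omega_vj}-d\delta_w+\chi_vtd\,\lambda_{E,w}(P)+O_w(1).
\]
For $v\in S$ this follows from Lemma \ref{lem:bases}. For $v\notin S$ it holds because $y_v=0$ and $L_{jv}\in V'$.

Choose a nonzero vector $\xi$ in the fiber of $L$ at $P$, and let $\mathbf x$ be the functional $f\mapsto f(P)/\xi$ on $V'$. Since $-\sum_wn_w\log\|\xi\|_w=h_L(P)+O(1)$, taking $\tau=dh$ gives
\begin{equation}\label{eq:tw}
h_\tau(\mathbf x)\le h_L(P)-dh\sum_vn_vy_v\bar x_{\omega_v}+d\sum_wn_w\delta_w-td\,g(P)+O(1).
\end{equation}
By Lemma \ref{lem:bases} and \eqref{eq:round},
\[
h\sum_vn_vy_v\bar x_{\omega_v}\ge\sum_vn_v\,\beta\cdot(hy_v\omega_v)-O(\eta h)
\ge h_{\beta\cdot M}(P)-\Delta-O(\eta h).
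\]
The divisor $d\beta\cdot M+\eta dH-L\equiv\eta dH-B$ is ample, so $h_L(P)\le dh_{\beta\cdot M}(P)+\eta dh+O(1)$. Substituting in \eqref{eq:tw}, we find
\[
h_\tau(\mathbf x)/d\le2\Delta-tg(P)+O(\eta h).
\]
On the other hand, $\mathbf x\notin U_0$ because $P\notin Z$. Since $h$ is large, Theorem \ref{thm:EF} gives $h_\tau(\mathbf x)/d>-\eta h$. Thus $tg(P)\le2\Delta+O(t^ch)$, which is \eqref{eq:goal}.
\end{proof}

We return to the notation of the general setup.

\begin{proof}[Proof of Corollary \ref{cor:fam}]
Let $H_0,\dots,H_s$ be hyperplane sections of $T$ with no common point. The divisors $m_iD_i+H_j$ on $X\times T$ are numerically equivalent and nondegenerate. Their function $\Delta_S$ at $(P,y)$ is $\ll\Delta_S(P)+h(y)+O(1)$. Apply Theorem \ref{thm:main} with the big divisor $A+H_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exc}]
We use Noetherian induction on subvarieties $X'\not\subset D$ over $\Qbar$, starting with $X$. If $X'\cap Y=\emptyset$, then $N_{Y,S}$ is bounded on $X'$. If $X'\cap Y$ has codimension at most $1$ in $X'$, we put $X'$ into $Z$. Otherwise we apply Theorem \ref{thm:main} to $X'$ with $c=2$; the restricted divisors are ample and have no common point. We then continue with those components of the exceptional set that do not lie in $D$. The required field extensions are harmless, since they do not increase $\Delta_S$.
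\end{proof}

We close the section by showing that nondegeneracy cannot be omitted.

\begin{example}
Let $X=\bP^1\times\bP^2$ over $\mathbb Q$, let $D_1,\dots,D_4$ be distinct fibers over $\bP^1$, let $Y=\bP^1\times\{[0:0:1]\}$, and let $S=\{\infty\}$. Given a proper closed subset $Z$, fix a general $y\in\bP^1(\mathbb Q)$ and general integers $a,b$. For large integers $m$, the points $P=(y,[ma:mb:1])$ lie outside $Z$. They satisfy $\Delta_S(P)=O(1)$, while $N_{Y,S}(P)=\log m+O(1)\gg h_A(P)$.
\end{example}

\section{Proof of the Unlikely Intersection Conjecture}\label{sec:geom}

The main point is that the subvarieties in Theorem \ref{thm:geom} have bounded degree. The Hodge index theorem was used for a related purpose in \cite[Th.~4.7]{HL}. Once the degree is bounded, the standard adjunction argument for covering families replaces the conjectures on entire curves.

\begin{lemma}\label{lem:deg}
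Let $V$ be a projective variety of dimension $m\ge2$ with an ample divisor $A$. Let $F$ be a big effective Cartier divisor on $V$ which is nef or integral. Then $\deg_AV\le(\deg_AF)^2$.
\end{lemma}

\begin{proof}
We claim that the integer $(F^2A^{m-2})$ is positive. If $F$ is nef, choose $u$ with $uA-F$ ample; then $(F^2(uA)^{m-2})\ge(F^m)>0$. If $F$ is integral, the inequality
\[
h^0(V,jF)\le1+\sum_{i=1}^jh^0(F,\mathcal O_F(iF))
\]
shows that $\mathcal O_F(F)$ is big, and the claim follows again. The Hodge index theorem, on a resolution of a general surface section of $V$, now gives
\[
(A^m)\le(F^2A^{m-2})(A^m)\le(FA^{m-1})^2.\qedhere
\]
\end{proof}

Let $X,D,Y$ be as in Theorem \ref{thm:geom}, and let $n=\dim X$. Choose a birational morphism $\mu:X'\to X$, with $X'$ nonsingular and projective, such that $D'=\mu^{-1}(D)_{\rm red}$ has simple normal crossings and $\mu^{-1}(Y)$ is a divisor. Pulling back logarithmic $n$-forms gives
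\[
K_{X'}+D'\sim\mu^*(K_X+D)+R,\qquad R\ge0.
\]

\begin{lemma}\label{lem:disc}
The support of $R$ contains $\mu^{-1}(Y)$.
\end{lemma}

\begin{proof}
Let $E$ be a component of $\mu^{-1}(Y)$, and let $s\ge2$ be the codimension of $\mu(E)$. Near a general point of $\mu(E)$, choose analytic coordinates in which $\mu(E)=\{x_1=\dots=x_s=0\}$ and $D=\{x_1\cdots x_j=0\}$, where $0\le j\le s$. Since $\mu(E)\subset Y$ is not a stratum, $j<s$. A local generator of $\mathcal O(K_X+D)$ is
\[
x_{j+1}\cdots x_s\cdot\frac{dx_1\wedge\dots\wedge dx_n}{x_1\cdots x_s}.
\]
The second factor is logarithmic, so its pullback has at most a simple pole along $E$. The pullback of the generator thus has order at least $s-j-1$ along $E$. If $j\ge1$, then $E\subset D'$, and $E$ has coefficient at least $s-j$ in $R$. If $j=0$, the coefficient is at least $s-1$. Both numbers are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
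Call a point of the Hilbert scheme of $X$ \emph{bad} if it represents $\overline W$ for some $W$ as in the theorem. Suppose that the union of these $W$ is dense. Subvarieties of bounded degree have finitely many Hilbert polynomials \cite[\S2]{Gro}. So by Lemma \ref{lem:deg}, the closure of the set of bad points has finitely many irreducible components. Over one of them, say $T$, the universal family $\mathcal W$ dominates $X$. The bad points are dense in $T$. After shrinking $T$, the total space $\mathcal W$ and its fibers are integral. Let $m$ be the dimension of the fibers.

Take a projective resolution $\mathcal V\to\mathcal W$ such that the induced map $g:\mathcal V\to X'$ is a morphism and $\mathcal D=g^{-1}(D')_{\rm red}$ has simple normal crossings. Put $f=\mu\circ g$. By generic smoothness, we may shrink $T$ so that $T$ is nonsingular and $\mathcal V$ and all strata of $\mathcal D$ are smooth over $T$. We may also arrange that, for every $t\in T$, the map $\mathcal V_t\to\mathcal W_t$ is birational, $g(\mathcal V_t)\not\subset\Supp(R+D')$, and $g$ is a submersion at a general point of $\mathcal V_t$. Fix a bad point $t\in T$.

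There is an exact sequence
\[
0\to T_{\mathcal V_t}(-\log\mathcal D_t)\to T_{\mathcal V}(-\log\mathcal D)|_{\mathcal V_t}\to T_tT\otimes\mathcal O_{\mathcal V_t}\to0.
\]
At a general point of $\mathcal V_t$, the differential $dg$ is surjective, and it is injective on $T_{\mathcal V_t}$. Hence some $(n-m)$-dimensional subspace of $T_tT$ has inverse image $\mathcal F$ such that $dg:\mathcal F\to g^*T_{X'}(-\log D')$ is generically an isomorphism. We have $\det\mathcal F\cong\mathcal O(-K_{\mathcal V_t}-\mathcal D_t)$. Taking the determinant of $dg$ gives
\begin{equation}\label{eq:adj}
K_{\mathcal V_t}+\mathcal D_t\sim f^*(K_X+D)|_{\mathcal V_t}+g^*R|_{\mathcal V_t}+R_t,\qquad R_t\ge0.
\end{equation}

The first term on the right is pseudo-effective. Indeed, for every $j\ge1$ some positive multiple of $j(K_X+D)+A$ has a nonzero section. As $f$ is dominant, the pullback of this line bundle has a nonzero section on the general fiber, and hence on every fiber by semicontinuity. Now let $j\to\infty$.

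The second term is big. By Lemma \ref{lem:disc}, it is an effective divisor whose support contains that of the pullback of $F$, and this pullback is big.

So $K_{\mathcal V_t}+\mathcal D_t$ is big by \eqref{eq:adj}. Since $\mathcal V_t\setminus\mathcal D_t\to\mathcal W_t\setminus D$ is proper and birational, $\mathcal W_t\setminus D$ is of log general type. This contradicts the choice of $t$.
\end{proof}

\section{Optimality on the Torus}\label{sec:opt}

\subsection{The Exponent}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $Z$ be the exceptional set, and put $m=\lfloor(4\eps)^{-1/(c-1)}\rfloor\ge2$. Let $Y_0$ be a component of $Y\cap\Gm^n$ of codimension $c$. After a permutation, the last $n-c$ coordinates are algebraically independent on $Y_0$. Then the map $\Phi:Y_0\times\Gm^{c+1}\to\Gm^n$ given by
\[
\Phi(y;z_0,\dots,z_c)=\bigl(y_1z_1/z_0^{m},\ y_2z_2/z_0^{m^2},\ \dots,\ y_cz_c/z_0^{m^c},\ y_{c+1},\dots,y_n\bigr)
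\]
is dominant. Put $s=z_c^m-1$. Fix an algebraic point $(y,z^*)$ with $\Phi(y,z^*)\notin Z\cup Y$, at which $s$ and all $z_j-z_{j-1}^m$ are nonzero. For suitable $\alpha_j\ne0$, the point $z^*$ lies on an irreducible component $\mathcal C$ of the subset of $\mathbb A^{c+1}$ defined by
\begin{equation}\label{eq:curve}
z_j-z_{j-1}^m=\alpha_js,\qquad j=1,\dots,c.
\end{equation}
At infinity these equations read $z_{j-1}^m=-\alpha_jz_c^m$. They have finitely many solutions there, all with nonzero coordinates. Thus $\mathcal C$ is a curve, finite over each coordinate line, and on $\mathcal C$ we have
\begin{equation}\label{eq:size}
\log^+|z_j|_w=\log^+|z_0|_w+O_w(1).
\end{equation}

For large $N$, choose $z\in\mathcal C(\Qbar)$ with $z_0=2^N$, and put $\ell=N\log2$. Then $z\in\Gm^{c+1}$, $s(z)\ne0$, and $P=\Phi(y,z)\notin Z\cup Y$, because these conditions exclude only finitely many points of $\mathcal C$. Write $P=\gamma Q$ with $\gamma=(z_0^{-m},\dots,z_0^{-m^c},1,\dots,1)$. By \eqref{eq:size}, $h(Q)\le\ell+O(1)$. With \eqref{eq:torus}, this gives
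\[
h(P)\le(m^c+1)\ell+O(1),\qquad\Delta_S(P)\le(n+1)^2\ell+O(1).
\]

By \eqref{eq:curve}, $s$ divides each $z_j-z_0^{m^j}$, and also $z_0^{m^{c+1}}-1$, in the coordinate ring of $\mathcal C$. By \eqref{eq:size}, any fixed element $\varphi$ of this ring satisfies $\log^+|\varphi(z)|_w=O_w(1)$ at the finite places. For $w\mid2$, the number $z_0^{m^{c+1}}-1$ is a unit, so $\log|s|_w=O(1)$. For $w\mid\infty$, we have $\log|s|_w=m\ell+O(1)$. At all other places $z_0$ is a unit, and so
\[
\lambda_{Y,w}(P)\ge\lambda_{y,w}(P)+O_w(1)\ge-\log|s|_w+O_w(1).
\]
The product formula now gives $N_{Y,S}(P)\ge m\ell+O(1)$. Letting $N\to\infty$, we obtain
\[
(n+1)^2\Lambda\ge m-\eps(m^c+1)\ge m/2\ge\eps^{-1/(c-1)}/16.\qedhere
\]
\end{proof}

\subsection{The Constant}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Put $\mu=t\kappa=t^n(1-t)/(1-t^n)$. Let $\mathcal X$ be the blowup of $\bP^n_{\mathbb Z}\times\bP^n_{\mathbb Z}$ along the diagonal. It is smooth over the first factor, and its fiber $X_P$ is the blowup of $\bP^n$ at $P$. Let $H$ be the hyperplane class of the second factor, with the Fubini--Study metric. Metrize the exceptional divisor $E$ by the chordal distance, and put $L=H-tE$. On each fiber, $H-E$ is the pullback of a Fubini--Study $\mathcal O(1)$ under projection from $P$. So Theorem \ref{thm:Zh} applies to a multiple of $L=(1-t)H+t(H-E)$ over any $P\in\bP^n(\mathbb Z)$. Uniformly in $P\ne Q$,
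\begin{equation}\label{eq:hL}
h_L(Q)=h(Q)-th_Q(P)+O(1).
\end{equation}

Let $d$ be large with $td\in\mathbb Z$, and let $V$ be the space of forms of degree $d$ having multiplicity at least $td$ at $[1:\dots:1]$. For each $0\le j\le n$, it has the basis
\[
F_{j,e}=x_j^{e_j}\prod_{i\ne j}(x_i-x_j)^{e_i},\qquad \sum_ie_i=d,\quad e_j\le(1-t)d.
\]
Let $u_j$ be the $j$th unit vector. By symmetry, the mean of $e/d$ over this basis has the form
\[
\beta_j=\tfrac{1+\mu_d}{n+1}(1,\dots,1)-\mu_du_j.
\]
As $d\to\infty$, it tends to the barycenter of a simplex from which the corner at $u_j$, of relative volume $t^n$, has been removed. Computing this barycenter shows that $\mu_d\to\mu$.

Let $P$ have $S$-unit coordinates, and let $\ell_v=(\log|P_i|_v)_i$. For each $v$ choose $j=j(v)$ with $|P_j|_v$ maximal, taking $j=0$ for $v\notin S$. The forms
\[
F_{j,e}(x/P)=P^{-e}x_j^{e_j}\prod_{i\ne j}(x_i-x_jP_i/P_j)^{e_i}
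\]
generate $dL$ on $X_P$. Their logarithmic sup norms at $w\mid v$ are at most $-e\cdot\ell_v+O_w(1)$. Evaluation at any $Q\in X_P(\Qbar)$, possibly on $E$, therefore gives a nonzero $\mathbf x\in V^*\otimes\Qbar$ with
\begin{equation}\label{eq:key}
\sum_wn_w\max_e\bigl(\log|F_{j(v),e}(\mathbf x)|_w+(e-d\beta_{j(v)})\cdot\ell_v\bigr)\le dh_L(Q)+d\mu_dh(P)+O(1).
\end{equation}
Here we used that $-\sum_vn_v\beta_{j(v)}\cdot\ell_v=\mu_dh(P)$, by the product formula.

(a) Fix $d$ with $|\mu_d-\mu|<t\eps/4$, and normalize $P_0=1$. The vectors $(\ell_v/h(P))_{v\in S}$ are bounded. So the left side of \eqref{eq:key} is within $dt\eps h(P)/4$ of $h_\tau(\mathbf x)$, with $\tau=h(P)$, for one of finitely many weighted systems. Let $Z$ be the union of the zero sets of nonzero forms in $V$, one annihilating each possible $U_0$. For $h(P)$ large and $Q\notin PZ$, Theorem \ref{thm:EF} gives $h_L(Q)\ge-(\mu+t\eps)h(P)$. By \eqref{eq:hL}, this is the assertion. For bounded $h(P)$, use $h_Q(P)\le h(P)+h(Q)$.

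(b) Let $P=P(N)$, so that $h(P)=N+O(1)$. We have $\ell_\infty=N(1,\dots,1)+O(1)$ and $\ell_{p_i}=-Nu_i+O(1)$. Since $j(p_i)\ne i$, the exponent $e_i$ is the degree of $F_{j(p_i),e}$ in $x_i$, and this basis is adapted to the filtration by that degree. Up to $O(1)$, the left side of \eqref{eq:key} is thus $h_N(\mathbf x)$ for a system whose weights at $p_i$ are the degrees in $x_i$ minus their mean, and whose other weights vanish. We claim that $U_0=0$ for this system.

For a subspace $0\ne W\subset V\otimes\Qbar$, let $s_i(W)$ be the sum of the $x_i$-degrees of a basis of $W$ adapted to the same filtration. The annihilator $U$ of $W$ satisfies
\[
\wt(U)=-\sum_i\Bigl(s_i(W)-\frac{\dim W}{\dim V}s_i(V)\Bigr).
\]
Let $\mathcal V$ be the vector bundle on $\bP^n$ whose fiber at $y$ consists of the forms of degree $d$ with multiplicity at least $td$ at $y$. Let $\mathcal W$ be the saturated subsheaf with fiber $\{F(x/y):F\in W\}$ at each $y\in\Gm^n$. In the monomial basis, the nonzero Pl\"ucker coordinates of this fiber are constant multiples of Laurent monomials in $y$ of degree $-d\dim W$. Their largest pole order along $y_i=0$ is $s_i(W)$. Hence $\deg\mathcal W=d\dim W-\sum_is_i(W)$, and
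\[
\wt(U)=\deg\mathcal W-\frac{\dim W}{\dim V}\deg\mathcal V.
\]

The claim therefore follows from the slope semistability of $\mathcal V$, for which compare \cite{Re}; we recall the argument. The maximal destabilizing subsheaf is $\mathrm{SL}_{n+1}$-invariant. So it corresponds to a subspace of the fiber
\[
\bigoplus_{a=td}^dx_0^{d-a}\,\mathrm{Sym}^a\langle x_1,\dots,x_n\rangle
\]
at $[1:0:\dots:0]$ which is stable under the stabilizer of that point. The summands are distinct irreducible $\mathrm{GL}_n$-modules, and $x_1\partial/\partial x_0$ maps each nontrivially to the next. Thus the subspace is the sum over $a\ge a_0$, for some $a_0$. The summand of index $a$ corresponds to $(\mathrm{Sym}^a\Omega_{\bP^n})(d)$, whose slope $d-a(n+1)/n$ decreases with $a$. So this subsheaf has slope at most that of $\mathcal V$, which proves the claim.

Now let $\eta>0$. Taking $d$ large, we conclude from \eqref{eq:key} and Theorem \ref{thm:EF} that $e_{\rm abs}\ge-(\mu+\eta)N$ on $X_P$, for all large $N$.

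It remains to compute the arithmetic self-intersection of $\overline L$ on the fiber over $P$. This is the height of $P$ for the Deligne pairing of $n+1$ copies of $\overline L$, a $\mathbb Q$-line bundle on $\bP^n_{\mathbb Z}$ with a continuous metric. Its degree is $(H-tE)^{n+1}$, computed on the blowup of $\bP^1\times\bP^n$ along the graph of a linear embedding. The graph has $H$-degree $1$ and normal bundle of degree $n+1$, so this degree is $-(n+1)t^n+(n+1)t^{n+1}$. Since $(L^n)=1-t^n$ on $X_P$, Theorem \ref{thm:Zh} gives
\[
e_{\rm ess}\le-(n+1)\mu N+n(\mu+\eta)N+O(1)=-(\mu-n\eta)N+O(1).
\]
With $n\eta<t\eps$, the assertion follows from \eqref{eq:hL}.
\end{proof}

\end{document}
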